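\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Existence and Uniqueness of Two-Temperature Dense-Fluid Shockwaves of Any Strength, with and without Delayed Stress and Heat Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two-temperature equations of Hoover and Hoover divide work and heat between longitudinal and transverse temperatures. The evidence that they give stationary shockwaves has been numerical. We prove that they do, at every shock strength, when a simple inequality links the division to the two heat conductivities. The profile is unique, the density rises monotonically, and heat always flows upstream. The inequality is sharp. A weaker inequality decides whether uniform states are stable, and some models which violate it are ill-posed. We also treat Maxwell's delayed stress and Cattaneo's delayed heat flux. With Newtonian stress and equal conductivities a continuous profile exists for every Cattaneo time, including an interval previously reported to have no solution.
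\end{abstract}

\maketitle

\section{Introduction}

A piston driven into cold fluid sends a shockwave ahead of it. An observer riding with the wave sees a steady flow. Fluid arrives from the left with specific volume $v=1/\rho=v_0$ and departs to the right with a smaller volume $v_1$. Three fluxes are the same at every point:
$$
j=\rho u\ ;\quad P_{xx}+\rho u^2\ ;\quad j\,[e+P_{xx}v+u^2/2]+Q\ .
$$
Here $u$ is the velocity, $e$ the energy per unit mass, $P_{xx}$ the longitudinal pressure, and $Q$ the heat flux. These constants relate the two end states. Whether a profile joins them depends on the constitutive equations.

Molecular dynamics shows that the velocity fluctuations along and across the flow define two different temperatures, $T_{xx}$ and $T_{yy}$. Hoover and Hoover\cite{HH} gave each temperature its own share of the work and heat, and found stationary profiles by integrating three examples forward in time. With Uribe they added delays in the stress and heat flux\cite{HHU,UHH}, computed further profiles, and used the singularities of the steady equations to locate parameters for which solutions fail\cite{UHH,APS}. Holian, Mareschal, and Ravelo developed a different continuum description of the same anisotropy\cite{HMR}.

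For a single temperature without delays, Gilbarg proved existence and uniqueness at any strength\cite{Gil}. Weak profiles are known for general relaxation systems\cite{MTZ}. Kang, Kim, and Oh recently constructed weak profiles for a viscous gas with Cattaneo's heat flux\cite{KKO}, and Ruggeri has treated a fluid with relaxing power-law stress\cite{Rug}. We know of no existence or uniqueness theorem for the two-temperature equations of Ref.~\onlinecite{HH}.

Here we supply such theorems, with no restriction on strength and no convexity assumption on the equation of state. Three averages of the conductivities control the answer. The average $\kappa_\alpha$ is weighted by the shares of work, $\kappa_\beta$ is weighted by the shares of heat, and $\kappa$ is unweighted. Section II shows that $\kappa_\alpha\le\kappa_\beta$ is the condition for uniform states to be stable for all viscosities and relaxation times. Section III shows that $\kappa_\alpha\le\min(\kappa_\beta,\kappa)$ is the condition for shockwaves always to have monotone density and unreversed heat flux. It also treats the delays and applies the results to the published examples. Section IV lists what remains open.

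\section{Results from Linear Stability Analysis}

We consider flows along $x$, with unit particle mass and Boltzmann constant. A dot is a comoving time derivative and a prime is $d/dv$. The energy and pressure have Gr\"uneisen's form, with a smooth cold curve $e_c(v)$ and $p_c=-e_c'$:
\begin{equation}
e=e_c+\theta\ ;\quad \theta=c(T_{xx}+T_{yy})\ ;\quad P_{xx}=p_c+\gamma\theta/v+\sigma\ .
\end{equation}
The equations of Refs.~\onlinecite{HH,HHU,UHH} are $\dot v=v\,\partial_xu$ and $\dot u=-v\,\partial_xP_{xx}$, together with
\begin{align}
c\dot T_{xx}&=\alpha W+\beta H+c(T_{yy}-T_{xx})/\tau\ ;\nonumber\\
c\dot T_{yy}&=(1-\alpha)W+(1-\beta)H+c(T_{xx}-T_{yy})/\tau\ ;\nonumber\\
W&=-(P_{xx}-p_c)\dot v\ ;\quad H=-v\,\partial_xQ\ ;\nonumber\\
\sigma+\tau_\sigma\dot\sigma&=-\eta\,\partial_xu\ ;\quad
Q+\tau_Q\dot Q=-\kappa_{xx}\partial_xT_{xx}-\kappa_{yy}\partial_xT_{yy}\ .
\end{align}
The viscous pressure $\sigma$ is positive in compression, and $\eta$ is the sum of the shear and bulk viscosities. All coefficients are constant. We take $c,\gamma,\eta,\tau>0$, $\tau_\sigma,\tau_Q\ge0$, and $0\le\alpha,\beta\le1$. The conductivities are nonnegative and not both zero. Reference~\onlinecite{HH} has $\tau_\sigma=\tau_Q=0$.

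Define the rate $r=2/\tau$ and the three averages
$$
\kappa_\alpha=\alpha\kappa_{xx}+(1-\alpha)\kappa_{yy}\ ;\quad
\kappa_\beta=\beta\kappa_{xx}+(1-\beta)\kappa_{yy}\ ;\quad
\kappa=(\kappa_{xx}+\kappa_{yy})/2\ .
$$
Heat flow is driven by the combination $\phi=c(\kappa_{xx}T_{xx}+\kappa_{yy}T_{yy})$, and
\begin{equation}\label{phi}
\dot\theta=W+H\ ;\quad
\dot\phi=\kappa_\alpha W+\kappa_\beta H-r(\phi-\kappa\theta)\ ;\quad
Q+\tau_Q\dot Q=-\partial_x\phi/c\ .
\end{equation}

\medskip\noindent{\bf Result 1.} {\em Let $\tau_Q=0$. Consider a uniform equilibrium state with $\theta>0$ and $c_T^2\equiv\gamma\theta-v^2p_c'>0$. All longitudinal modes of nonzero wavenumber decay, for all $\eta$, $\tau$, and $\tau_\sigma$, if and only if}
$$
\kappa_\alpha-\kappa_\beta=(\alpha-\beta)(\kappa_{xx}-\kappa_{yy})\le0\ .
$$

Take perturbations proportional to $e^{\lambda t+ikx}$ and put $\zeta=vk^2/c$. A mode with $\lambda=0$ leaves $\phi$, $\theta$, and $P_{xx}$ unperturbed, and so vanishes. For other modes Eq.~(\ref{phi}) gives $\delta\theta=R\,W$, where $W=-(\gamma\theta/v)\lambda\,\delta v$ and
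$$
R(\lambda)=\frac{\lambda+r+\zeta(\kappa_\beta-\kappa_\alpha)}{\lambda^2+(r+\zeta\kappa_\beta)\lambda+\zeta r\kappa}\ .
$$
The equation of motion, $\lambda^2\delta v=v^2k^2\delta P_{xx}$, then requires
\begin{equation}\label{disp}
\frac{\lambda}{k^2}+\frac{c_T^2}{\lambda}+\frac{\eta v}{1+\tau_\sigma\lambda}+\gamma^2\theta R(\lambda)=0\ .
\end{equation}
The function $R$ is analytic for ${\rm Re}\,\lambda\ge0$ and vanishes at infinity. On the imaginary axis its real part has the sign of
$$
\zeta r\kappa\,[r+\zeta(\kappa_\beta-\kappa_\alpha)]+\zeta\kappa_\alpha|\lambda|^2\ .
$$
If $\kappa_\alpha\le\kappa_\beta$ this is positive, so ${\rm Re}\,R\ge0$ in the whole half plane. Every term of Eq.~(\ref{disp}) then has a nonnegative real part, and the viscous term has a positive one. There is no root with ${\rm Re}\,\lambda\ge0$.

If $\kappa_\alpha>\kappa_\beta$, choose $\zeta=2r/(\kappa_\alpha-\kappa_\beta)$, write $\lambda=ic_Tk+\mu$, and let $r\to\infty$ with $\eta r\to0$. The left side of Eq.~(\ref{disp}), multiplied by $k^2$, tends to $2\mu-\gamma^2\theta c/(v\kappa)$ uniformly for bounded $\mu$. By Hurwitz's theorem there is a growing mode for large $r$. This proves Result 1.

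The instability can be severe. Take $\kappa_\beta=0<\kappa_\alpha$ and $\tau_\sigma=0$, put $\lambda=\mu\sqrt\zeta$, and let $k\to\infty$. Equation~(\ref{disp}) becomes $\eta v=\gamma^2\theta\kappa_\alpha/(\mu^2+r\kappa)$, with a simple positive root whenever $\eta vr\kappa<\gamma^2\theta\kappa_\alpha$. The growth rate is then proportional to $k$, and the linearized problem is ill-posed. Thus energy conservation and a correct Navier-Stokes-Fourier limit, the two requirements proposed in Ref.~\onlinecite{HH}, are not enough.

\section{Results for Stationary Shockwaves}

\subsection{General Considerations}

In a steady wave we can use the time $t$ along a particle path as the independent variable, with $dx=jv\,dt$. Let the cold state have pressure $P_0$ and thermal energy $\theta_0\ge0$. The momentum flux makes $P_{xx}$ a function of $v$ alone. We define
\begin{equation}
\Pi(v)=P_0+j^2(v_0-v)-p_c\ ;\quad
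\Theta(v)=\theta_0+\int_v^{v_0}\Pi\,dv\ ;\quad
G(v)=v\Pi-\gamma\Theta\ ,
\end{equation}
and also $w=-\dot v$, $h=-Q/j$, and $M=cj^2v$. Then $W=\Pi w=\dot\Theta$ and $H=\dot h$, so that
\begin{equation}
\theta=\Theta+h\ ;\quad S\equiv v\sigma=G-\gamma h\ .
\end{equation}
Equilibrium states are zeros of $G$. Thus $G(v_0)=G(v_1)=0$, and $\theta_1=\Theta(v_1)$.

A {\em profile} is a solution tending to the cold state as $t\to-\infty$ and to the hot state as $t\to+\infty$. We identify profiles which differ by a translation. A profile is {\em regular} if $\sigma>0$ and $Q<0$ everywhere. For $\tau_\sigma=0$ the condition $\sigma>0$ says that the density rises strictly. A regular profile lies in the ``lens''
$$
v_1<v<v_0\ ;\quad 0<h<G(v)/\gamma\ .
$$
It can therefore exist only if $G>0$ for $v_1<v<v_0$. We call such a shock {\em admissible}. Because $(v^\gamma\Theta)'=-v^{\gamma-1}G$, an admissible shock has $\Theta>\theta_0$ and $\Pi>0$ for $v_1\le v<v_0$.

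Maxwell's equation now reads $\sigma+\tau_\sigma\dot\sigma=\eta w/v$. It has two useful forms:
\begin{align}
\eta_ew+\tau_\sigma\gamma\dot h&=S\ ;\quad
\eta_e\equiv\eta+\tau_\sigma(G'-\sigma)=\eta+\tau_\sigma(v\Pi'+\gamma\Pi+\gamma\theta/v)\ ;\label{max}\\
\dot\chi&=-\sigma\ ;\quad \chi\equiv\eta\ln v+\tau_\sigma\sigma\ .\label{chi}
\end{align}
The end values of $\chi$ are $\chi_0=\eta\ln v_0$ and $\chi_1=\eta\ln v_1$.

For $\tau_Q=0$ the heat-flux law is $\dot\phi=Mh$. With $\psi=\phi-\kappa\Theta$, Eq.~(\ref{phi}) becomes
\begin{equation}\label{heat}
\kappa_\alpha\Pi w+\kappa_\beta\dot h=B\equiv(M-r\kappa)h+r\psi\ ;\quad
\dot\psi=Mh-\kappa\Pi w\ .
\end{equation}
Equations~(\ref{max}) and (\ref{heat}) form a closed system for $(v,h,\psi)$. Its solutions determine both temperatures. Indeed $D=c(T_{xx}-T_{yy})$ is the unique bounded solution of
\begin{equation}\label{D}
\dot D+rD=(2\alpha-1)\dot\Theta+(2\beta-1)\dot h\ ,
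\end{equation}
and it vanishes at both ends. The bounded functions $\phi-\kappa\theta$ and $(\kappa_{xx}-\kappa_{yy})D/2$ obey the same relaxation equation, so they agree, as they must.

The key to what follows is the combination $Y=\kappa\kappa_\beta h-\kappa_\alpha\psi$. The compression rate $w$ drops out of its evolution. From Eq.~(\ref{heat}), $\dot Y=\kappa B-\kappa_\alpha Mh$, and hence
\begin{equation}\label{Y}
\kappa_\alpha\dot Y=bh-r\kappa Y\ ;\quad
b(v)\equiv\kappa_\alpha(\kappa-\kappa_\alpha)M+r\kappa^2(\kappa_\beta-\kappa_\alpha)\ .
\end{equation}

\medskip\noindent{\bf Result 2.} {\em Let $\tau_Q=0$ and $\kappa_\beta>0$. An admissible shock has exactly one regular profile if, for $v_1\le v\le v_0$,}
\begin{equation}\label{cond}
b\ge0\quad{\rm and}\quad
\eta+\tau_\sigma\left[v\Pi'+\gamma\Theta/v+\gamma\Pi(1-\kappa_\alpha/\kappa_\beta)\right]>0\ .
\end{equation}

The second condition is automatic for Newtonian stress. The first holds for every shock and every $\tau$ if
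\begin{equation}\label{main}
\kappa_\alpha\le\min(\kappa_\beta,\kappa)\ .
\end{equation}

\subsection{Existence of the Profile}

Solving Eqs.~(\ref{max}) and (\ref{heat}) for the rates gives
\begin{equation}\label{rates}
\Delta\,w=\kappa_\beta S-\tau_\sigma\gamma B\ ;\quad
\Delta\,\dot h=\eta_eB-\kappa_\alpha\Pi S\ ;\quad
\Delta\equiv\kappa_\beta\eta_e-\tau_\sigma\gamma\kappa_\alpha\Pi\ .
\end{equation}
The second condition (\ref{cond}) says that $\Delta>0$ at $h=0$. Since $\Delta$ is nondecreasing in $h$, both $\Delta$ and $\eta_e$ are positive for all $h\ge0$. The vector field is therefore smooth near the closed lens.

It is convenient to introduce $g=\kappa_\beta h+\kappa_\alpha\Theta$, for which $\dot g=B$. For $h\ge0$ and $v_1\le v\le v_0$, direct differentiation gives
\begin{equation}\label{mono}
(\partial\chi/\partial v)_g=\Delta/(\kappa_\beta v)>0\ ;\quad
(\partial\chi/\partial g)_v=-\tau_\sigma\gamma/(\kappa_\beta v)\le0\ .
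\end{equation}
Raising $v$ at fixed $g$ does not lower $h$, and at $v_0$ it leaves $\sigma\le0$. It follows that $\chi<\chi_0$ at every point of the closed lens with $v<v_0$.

We use Wa\.zewski's shooting principle\cite{Waz}, in four steps.

{\em (i) A trajectory which reaches an edge leaves the lens at once.} We consider trajectories in the closed lens which, if $\kappa_\alpha>0$, start with $Y\ge0$. By Eq.~(\ref{Y}) they keep $Y\ge0$.

On the lower edge, $h=0<S$, an arriving trajectory has $\psi\le0$. This follows from $Y\ge0$ if $\kappa_\alpha>0$, and from $\dot h\le0$ if $\kappa_\alpha=0$. Hence $B\le0$ and $w>0$. Then $\kappa_\beta\dot h=r\psi-\kappa_\alpha\Pi w<0$, unless $\kappa_\alpha=\psi=0$. In that case $\dot h=0$ and $\kappa_\beta\ddot h=-r\kappa\Pi w<0$.

Wherever $S=0$, Eq.~(\ref{rates}) gives
\begin{equation}\label{Sdot}
\dot S=-G'w-\gamma\dot h=-\gamma\eta B/\Delta\ .
\end{equation}
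On the upper edge, $S=0<h$, an arriving trajectory therefore has $B\ge0$. If $B>0$ it crosses. If $B=0$ then $w=\dot h=0$ and $\dot B=rMh>0$, so that $\ddot S<0$ and it again leaves.

At the two corners, $h=S=0$, the rates $\dot h$ and $\dot S$ have opposite signs unless $B=r\psi=0$. So a corner can be approached from within only at an equilibrium state, which takes infinite time.

{\em (ii) A trajectory which stays in the lens converges.} The quantity $\omega=\psi-\kappa_\beta h+(\kappa-\kappa_\alpha)\Theta$ obeys $\dot\omega=-r(\psi-\kappa h)$. This is $-r\omega$ plus a bounded function of $v$ and $h$. Thus $\psi$ stays bounded in terms of its initial value. On the limit set of a bounded trajectory the monotone function $\chi$ is constant, so $S\equiv0$ there. By the calculation following Eq.~(\ref{Sdot}), the only trajectories with $S\equiv0$ are the two equilibria. The limit set is one of them.

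{\em (iii) Some trajectories stay.} Fix $v$ between $v_1$ and $v_0$, and consider the initial points
$$
0\le h\le G/\gamma\ ;\quad
\psi=\kappa h\ \ {\rm if}\ \kappa_\alpha\le\kappa_\beta\ ;\quad
\psi=\kappa\kappa_\beta h/\kappa_\alpha\ \ {\rm otherwise}.
$$
All have $Y\ge0$. The point $h=0$ leaves through the lower edge. The point $h=G/\gamma$ leaves through the upper edge, because there $B=Mh>0$ in the first case and $\kappa_\alpha\kappa B=(b+\kappa_\alpha^2M)h>0$ in the second. By (i) and continuous dependence, the points leaving through the two edges form disjoint, nonempty, relatively open sets. They cannot cover the segment. A remaining point stays in the lens for all $t>0$. It starts with $\chi<\chi_0$, so by (ii) it tends to the hot state.

{\em (iv) Passage to the limit.} Let the starting volume approach $v_0$. The starting points then approach the cold equilibrium. Shift time on each trajectory so that $\chi(0)=(\chi_0+\chi_1)/2$. The starting times tend to $-\infty$, and the trajectories are uniformly bounded. A subsequence converges to a bounded trajectory which lies in the closed lens for all $t$ and has $Y\ge0$. By (i) it never touches the boundary. By (ii), applied in both time directions, it runs from the cold state to the hot one. It is a regular profile.

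\subsection{Uniqueness of the Profile}

Along a regular profile $\xi=-\chi$ increases strictly from $-\chi_0$ to $-\chi_1$. With $\xi$ as the independent variable,
\begin{equation}\label{xi}
d\phi/d\xi=Mh/\sigma\ ;\quad
dg/d\xi=[(M-r\kappa)h+r(\phi-\kappa\Theta)]/\sigma\ .
\end{equation}
Compare two regular profiles at the same $\xi$, marking the second with a tilde. If $\tilde g=g$, Eq.~(\ref{mono}) shows that they have the same $v$, $h$, and $\sigma$. If $\tilde g>g$, it shows that $\tilde v\ge v$, and so $\tilde h>h$ and $\tilde M\ge M$. Also $\tilde\sigma\le\sigma$. This follows from $\tau_\sigma\sigma=\chi-\eta\ln v$ when $\tau_\sigma>0$, and from $\tilde v=v$ when $\tau_\sigma=0$. Therefore $d(\tilde\phi-\phi)/d\xi$ has the sign of $\tilde g-g$.

The difference $\tilde\phi-\phi$ vanishes at both ends. Suppose that it has a positive maximum. There $\tilde g=g$, and Eq.~(\ref{xi}) gives
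$$
d(\tilde g-g)/d\xi=r(\tilde\phi-\phi)/\sigma>0\ .
$$
Just beyond the maximum $\tilde g>g$, so $\tilde\phi-\phi$ increases, a contradiction. Exchanging the profiles excludes a negative minimum. Thus $\tilde\phi=\phi$ and $\tilde g=g$, which completes the proof of Result 2.

For $\tau_\sigma=0$ this comparison needs only $w>0$. The ratio $Mh/\sigma=Mvh/(G-\gamma h)$ increases with $h$ whatever the sign of $h$. We can then exclude irregular profiles as well.

\medskip\noindent{\bf Result 3.} {\em Let $\tau_\sigma=\tau_Q=0$ and $\kappa_\beta>0$, and assume (\ref{main}). The regular profile of an admissible shock is its only profile with $\theta\ge0$ and $v\le v_0$.}\medskip

Take any such profile. Each volume below $v_0$ which it attains is first reached with $w\ge0$. Since $v\Pi=\gamma\theta+\eta w$, we have $\Pi\ge0$ all along the profile.

{\em Compression cannot stop while $v>v_1$.} Suppose that $w$ falls to zero from positive values at such a volume. Then $h=G/\gamma>0$, and by (i) we have $w<0<B$ immediately afterward. While these signs last, $\kappa_\beta\dot h=B-\kappa_\alpha\Pi w>0$. Equation~(\ref{Sdot}) prevents $w$ from returning to zero while $B>0$. Nor can $B$ return to zero, because at $B=0$
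$$
\dot B=Mh(r-w/v)-\Pi wN>0\ ;\quad
N\equiv[\kappa_\alpha M+r\kappa(\kappa_\beta-\kappa_\alpha)]/\kappa_\beta\ge0\ .
$$
So $h$ grows forever and cannot tend to zero. A profile also cannot have $v\equiv v_0$ on an interval, since it would then be at equilibrium. Hence $w>0$ from $t=-\infty$ until the first time $t_1$ at which $v=v_1$. If $t_1=\infty$, the comparison above identifies the profile with the regular one.

{\em The time $t_1$ cannot be finite.} If it were, then $\gamma h=-\eta w\le0$ at $t_1$. We claim that $\psi\le0$ there too. For $\kappa_\alpha>0$ put $Z=\kappa_\alpha\psi-\kappa\kappa_\beta\max(h,0)$. Before $t_1$, $Z$ is nonincreasing wherever it is positive, by Eq.~(\ref{Y}) when $h>0$ and by Eq.~(\ref{heat}) when $h\le0$. It starts from zero, so $Z\le0$. For $\kappa_\alpha=0$, the region $h\le0<\psi$ is invariant backward in time, with $\psi$ growing backward. A profile cannot enter it before $t_1$ or at $t_1$. This proves the claim.

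Now put $\hat v=v-v_1$, $\hat g=g-\kappa_\alpha\theta_1$, and $\hat\phi=\phi-\kappa\theta_1$. All three are nonpositive at $t_1$. Write $\Theta-\theta_1=-\bar\Pi\hat v$ and $G=\bar G\hat v$, where $\bar\Pi\ge0$ and $\bar G$ are bounded. Then
\begin{align*}
\eta\,d\hat v/dt&=(\gamma\kappa_\alpha\bar\Pi/\kappa_\beta-\bar G)\hat v+\gamma\hat g/\kappa_\beta\ ;\\
d\hat g/dt&=N\bar\Pi\hat v+(M-r\kappa)\hat g/\kappa_\beta+r\hat\phi\ ;\\
d\hat\phi/dt&=M(\kappa_\alpha\bar\Pi\hat v+\hat g)/\kappa_\beta\ .
\end{align*}
A linear system with nonnegative off-diagonal coefficients preserves nonpositivity\cite{Kam}. So $\hat\phi$ is nonpositive and nonincreasing after $t_1$. It can tend to zero only if $\hat\phi\equiv0$, which forces $h\equiv0$. The state at $t_1$ would then be the hot equilibrium, which cannot be reached in finite time. This proves Result 3.

\subsection{Reversal of the Heat Flux}

Hoover and Hoover noticed that some of their calculations had a reversed heat flux\cite{HH}. Equation~(\ref{Y}) gives a condition under which reversal is unavoidable.

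\medskip\noindent{\bf Result 4.} {\em Let $\tau_\sigma=\tau_Q=0$ and $\kappa_\alpha,\kappa_\beta>0$. Suppose that an admissible shock has $b<0$ for $v_1\le v\le v_0$, and that}
\begin{equation}\label{rev}
G'(v_1)-\gamma\Pi(v_1)\kappa_\alpha/\kappa_\beta>\eta r\kappa/\kappa_\alpha\ .
\end{equation}
{\em Then no profile has $\sigma>0$ and $Q\le0$ everywhere. If also $\kappa_\alpha\le\kappa_\beta$, every profile with $\theta\ge0$ and $v\le v_0$ has $Q>0$ somewhere.}\medskip

Suppose that $w>0$ and $h\ge0$ everywhere. Then $\phi$ rises from $\kappa\theta_0$ to $\kappa\theta_1$, so $h\not\equiv0$ and $\psi\le\kappa(\theta_1-\Theta)$. By Eq.~(\ref{Y}), $-Y\ge Ce^{-r\kappa t/\kappa_\alpha}$ at large $t$, with $C>0$. The definition of $Y$ now gives
$$
Ce^{-r\kappa t/\kappa_\alpha}+\kappa\kappa_\beta h\le\kappa\kappa_\alpha(\theta_1-\Theta)\ .
$$
In particular $\eta w=G-\gamma h\ge G-\gamma(\kappa_\alpha/\kappa_\beta)(\theta_1-\Theta)$. By (\ref{rev}), $v-v_1$ decays at a rate strictly greater than $r\kappa/\kappa_\alpha$. So does $\theta_1-\Theta$, contradicting the displayed inequality.

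For the last assertion, the proof that compression cannot stop used only $\kappa_\alpha\le\kappa_\beta$. If $h\ge0$ everywhere, a finite $t_1$ would have $h=w=\dot h=0$, an equilibrium. So $w>0$ everywhere, which we have just excluded.

\subsection{Delayed Heat Flux and Purely Transverse Conduction}

Two cases reduce to the $(v,h)$ plane. The first has $\kappa_{xx}=\kappa_{yy}$, as in the examples of Refs.~\onlinecite{HHU,UHH}. Then $\phi=\kappa\theta$, and Cattaneo's law is
\begin{equation}\label{cat}
\kappa\Pi w+A\dot h=Mh\ ;\quad A=\kappa-\tau_QM\ .
\end{equation}
The coefficient $A$ vanishes where the flow speed equals the speed of heat waves. The second case has $\kappa_\alpha=\kappa_\beta=\tau_Q=0$. It occurs when all work and heat go to $T_{xx}$ while only $T_{yy}$ drives conduction. Then $B=0$, and Eq.~(\ref{heat}) gives
\begin{equation}\label{trans}
\psi=Ah\ ;\quad \kappa\Pi w+d(Ah)/dt=Mh\ ;\quad A=\kappa-M/r\ .
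\end{equation}

\medskip\noindent{\bf Result 5.} {\em Consider an admissible shock.}

{\em (a) In the first case, suppose that $G'(v_1)>0>G'(v_0)$ and that $\Delta_Q\equiv A\eta_e-\tau_\sigma\gamma\kappa\Pi$ has no zero on the closed lens. Then there is exactly one regular profile.}

{\em (b) In either case, if $\tau_\sigma=0$ there is exactly one continuous regular profile, for all values of the remaining parameters. It is smooth except possibly at the one point where $A=0$, and the equations hold there in the sense of distributions.}\medskip

For (a), Eqs.~(\ref{max}) and (\ref{cat}) give $\Delta_Q\dot h=-\kappa\Pi S$ on the lower edge and $\Delta_Q\dot S=-\gamma\eta Mh$ on the upper edge. The lens is invariant forward in time if $\Delta_Q<0$, and backward if $\Delta_Q>0$. In the former case start on the upper edge near the cold corner. In the latter start on that edge near the hot corner and integrate backward. As in (ii), monotonicity of $\chi$ carries each trajectory to the other corner. The limit (iv) gives a regular profile.

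The Jacobian determinant at a corner is $-MG'/\Delta_Q$. The cold corner is thus a saddle when $\Delta_Q<0$, and the hot corner is a saddle when $\Delta_Q>0$. A profile must follow the unstable curve of the former or the stable curve of the latter. Only one branch of that curve can lie in the lens, so the profile is unique.

For (b), use $s=v_0-v$ as the independent variable. Both cases take the form
\begin{equation}\label{scalar}
A\,\frac{dh}{ds}=F(s,h)\equiv\frac{\eta Mh}{G-\gamma h}-\kappa\Pi-\nu h\ ,
\end{equation}
with $\nu=0$ for Eq.~(\ref{cat}) and $\nu=dA/ds$ for Eq.~(\ref{trans}). The coefficient $A$ is either a positive constant or an increasing linear function of $s$. At each interior $s$, $F$ is convex in $h$, is negative at $h=0$, and tends to $+\infty$ as $h\to G/\gamma$. It has a single zero $h_*(s)$, continuous in $s$.

Where $A<0$, integrate away from the cold end. Where $A>0$, integrate away from the hot end. In both directions $h$ changes at the rate $-F/|A|$, and so moves toward $h_*$. On a compact interior interval with $A\ne0$, a solution near either edge moves away from it at a rate bounded below. Solutions therefore stay in the lens, and stay uniformly away from its edges after any fixed distance. Letting the starting points approach the ends, the Arzel\`a-Ascoli theorem gives a solution inside the lens on each interval where $A$ has one sign.

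Suppose that $A$ vanishes at an interior point $s_c$. Near $s_c$, a solution lying farther than $\epsilon$ from $h_*(s_c)$ moves toward that value at a rate at least $C_\epsilon/|s-s_c|$. This rate is not integrable. Both one-sided solutions therefore tend to $h_*(s_c)$, and they join continuously. The derivative $d(Ah)/ds=F+h\,dA/ds$ is continuous too, so the equations hold across $s_c$. Mascia has used a similar phase-plane construction for radiating shocks\cite{Mas}. Finally, $0<w<G/\eta$, so $t=\int ds/w$ diverges at both ends. We have a profile.

The ratio $Mh/(G-\gamma h)$ increases with $h$. For two solutions, the difference of $h$ in the first case, or of $Ah$ in the second, therefore cannot grow in magnitude in the direction of integration. It vanishes at the starting end, because $0<h<G/\gamma$. The solutions coincide.

\subsection{Van der Waals and Gr\"uneisen Models}

The van der Waals model of Ref.~\onlinecite{HH} has $e_c=1/(2v)$, $\gamma=1$, $v_0=1$, and $\theta_0=0$. For every $j>1$ we find
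$$
G=\frac{3j^2}{2}(1-v)(v-v_1)\ ;\quad v_1=\frac13+\frac{2}{3j^2}\ ;\quad
\frac{G'(v_1)}{\Pi(v_1)}=\frac{6v_1^2}{(1-v_1)^2}\ .
$$
Every one of these shocks is admissible.

This family shows that (\ref{main}) is sharp. Let $\kappa_\beta>0$ and suppose that (\ref{main}) fails. Choose $v_1$ close enough to 1 that the left side of (\ref{rev}) is positive. Make $b<0$ by taking $r$ small if $\kappa_\alpha>\kappa$, or large if $\kappa_\alpha>\kappa_\beta$. Then take $\eta$ small. By Result 4 there is no regular profile. Thus, {\em for the undelayed equations with $\kappa_\beta>0$, every admissible shock has a regular profile for all $\eta$ and $\tau$ if and only if (\ref{main}) holds.} As an example of failure, take twofold compression, $j=2$, with $\alpha=\beta=1$ and $\kappa_{yy}=0$. Any profile with $\theta\ge0$ and $v\le v_0$ then has a reversed heat flux whenever $\eta<5\tau/2$.

The triangular-lattice model has $e_c=(30/\pi)(1-a)^3$, with $a=\sqrt{v/v_0}$ and $P_0=\theta_0=0$. We use the version in which the thermal pressure depends on $T_{xx}+T_{yy}$. With shock speed $u_s=jv_0$,
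$$
G=(1-a^2)\,q(a)\,[u_s^2-f(a)]\ ;\quad q=(1+\gamma/2)a^2-\gamma/2\ ;
$$
$$
f=\frac{15}{\pi}\cdot\frac{1-a}{1+a}\cdot\frac{(3+2\gamma)a-2\gamma}{q}\ .
$$
The numerator of the derivative of the last factor is a quadratic in $a$. It has a negative leading coefficient and discriminant $-\gamma(2+\gamma)(9+4\gamma)<0$. So $f$ decreases from $+\infty$ at the positive zero of $q$ to 0 at $a=1$. Every shock speed gives an admissible shock, for every $\gamma>0$.

The three two-temperature profiles computed in Ref.~\onlinecite{HH} all have $\alpha=\beta=1$ and $\kappa_{xx}\le\kappa_{yy}$, and so satisfy (\ref{main}). Results 2 and 3 cover the parameters of its Figures 8 and 9. Result 5(b) covers its Figure 7, which turns out to be a borderline case: $A=\frac12-v$ vanishes exactly at the hot state.

For all such models with $\tau_Q=0$, the regular profile has $T_{xx}>T_{yy}$ everywhere. If $0<\kappa_{xx}<\kappa_{yy}$, this follows from $Y=\kappa_\alpha(\kappa_{yy}-\kappa_{xx})D/2$ and Eq.~(\ref{Y}), which makes $Y>0$. If $\kappa_{xx}=0$, it follows from $Mh=r\kappa_{yy}D/2$. If $\kappa_{xx}=\kappa_{yy}$, it follows from $\dot D+rD=Mh/\kappa$. Because $\dot T_{yy}=(T_{xx}-T_{yy})/\tau$, the transverse temperature rises monotonically and both temperatures are positive.

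Consider last the delays, for twofold van der Waals compression. Here $v\Pi'=v^{-2}-4v\ge-3$, with equality at the cold state. Under (\ref{main}) the second condition (\ref{cond}) is exactly $\tau_\sigma<\eta/3$. Result 2 thus gives a profile throughout the range which the singularity analysis of Ref.~\onlinecite{UHH} left available.

The examples of Refs.~\onlinecite{HHU,UHH} have $c=1$, so that $A=\kappa-4\tau_Qv$, $\eta_e\ge\eta-3\tau_\sigma$, and $\Pi<1$. The two parameter sets $(\eta,\kappa,\tau_\sigma,\tau_Q)=(4,2,1,1)$ and $(1,\frac12,\frac1{10},1)$ have $\Delta_Q<0$. The set $(1,\frac12,\frac1{10},\frac1{10})$ has $\Delta_Q>0.07-0.05>0$. Result 5(a) applies to all three. Reference~\onlinecite{UHH} also reported that, for $\kappa=\frac12$, there is no stationary solution when $\frac18<\tau_Q<\frac14$. This is the interval in which $A$ vanishes inside the wave. For Newtonian stress, Result 5(b) shows that a unique continuous regular profile passes through the singular point.

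\section{Conclusions and Problems for the Future}

The ways of dividing work and heat between two temperatures are not all equivalent. The inequality $\kappa_\alpha\le\kappa_\beta$ makes uniform states stable. Adding $\kappa_\alpha\le\kappa$ guarantees, for Newtonian stress, a unique regular profile for every admissible shock. Neither inequality can be relaxed if its conclusion is to hold for all viscosities and relaxation times. A model fitted to molecular dynamics can be checked against both before any equations are integrated.

Three problems remain. First, we have not proved that time-dependent solutions converge to these profiles. The evidence for that is still numerical\cite{HH}, and Result 1 concerns only uniform states. Humpherys' recent proof of spectral stability for strong one-temperature shocks\cite{Hum} may offer a starting point. Second, for $\kappa<\kappa_\alpha\le\kappa_\beta$ we have shown when the heat flux must reverse, but not that a profile exists in that case. Third, with both delays present $\Delta_Q$ can change sign inside the lens. Whether the wave then stays continuous or develops a subshock is not settled here.

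\end{document}
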